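\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,booktabs,cite}
\newcommand{\MPl}{M_{\rm Pl}}
\newcommand{\NDW}{N_{\rm DW}}

\begin{document}

\title{\bf Charge selection rules for hadronic axion models from asymptotically safe quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asymptotically safe gravity has recently been found to restrict the quantum numbers of the heavy quark in hadronic axion models with a single multiplet. We derive restrictions that hold for any number of heavy quarks in any representations. We work analytically at one loop, with the usual parametrisation of the gravitational corrections and with interacting fixed points for the hypercharge and top Yukawa couplings. A hypercharge-neutral sector cannot acquire a mass, whatever the scalar fixed point. If the Higgs quartic is irrelevant and negative at the fixed point, every heavy quark must have hypercharge $|q|>\sqrt7/12$. Predictivity of the Yukawa couplings imposes a sum rule, which forces any combination of the fifteen phenomenologically preferred representations to have a common $|q|$. This removes more than $99.7\%$ of the catalogue of preferred multi-quark models, and leaves only $|q|=1/3$ and $2/3$ for domain-wall number one. We prove that both cases occur. Five quarks with $q=2/3$ give a predictive model with $E/N=8/3$ and an axion mass between $67$ and $150~\mu$eV. A single quark with $q=-1/3$, far below the previously identified interval, is predictive for a top mass of $171.9$~GeV.
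\end{abstract}

\tableofcontents

\section{Introduction}

The Peccei--Quinn (PQ) mechanism explains why the strong interactions conserve CP, and predicts the axion~\cite{PQ}. In hadronic, or Kim--Shifman--Vainshtein--Zakharov (KSVZ), models~\cite{KSVZ}, the required anomaly comes from new heavy quarks. Their representations fix the anomaly ratio $E/N$, which controls the axion--photon coupling, and the domain-wall number $\NDW$. The choice of representations is wide. Fast decays and the absence of low Landau poles select fifteen preferred multiplets~\cite{DMN}, but these can still be combined into $5\,753\,012$ inequivalent models~\cite{PH}.

Asymptotically safe gravity~\cite{AS} can reduce this freedom, because each irrelevant direction of an ultraviolet (UV) fixed point fixes one coupling. In the Standard Model (SM), this mechanism has been applied to the Higgs quartic~\cite{SW}, the top Yukawa coupling~\cite{EH1} and the hypercharge coupling~\cite{EV}. Eichhorn and Held showed that Yukawa fixed points are sensitive to the charges of the fermions~\cite{EH2}, and critical gravitational strengths for the individual SM Yukawa couplings were given in Ref.~\cite{KPS}. The effect of vector-like fermions on the Higgs quartic was studied in Refs.~\cite{Kw,Hiller}.

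The closest earlier work is that of M\"u\"ursepp and Rizzo, whose framework we adopt. In Ref.~\cite{MR1} they considered one quark in the $(\mathbf3,\mathbf1,q)$ representation. They found numerically that an irrelevant Higgs quartic requires $1.325\le q\le3.05$, which excludes the benchmark $E/N=0$, and obtained a similar interval with an additional $SU(2)_a$ gauge group. In Ref.~\cite{MR2} they examined the fifteen preferred multiplets one at a time, and found that three survive at two loops. More general heavy-quark sectors and further Yukawa fixed points were left open there.

In this work we address both questions. For a sector with any number of multiplets, and with hypercharge as the interacting gauge coupling, we establish the following at one loop.
\begin{enumerate}
\item[(I)] If all heavy quarks have $q=0$, no trajectory reaching a fixed point gives them a mass. The exclusion of the KSVZ benchmark therefore needs no assumption on the Higgs quartic, and extends to all colour representations and multiplicities.
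\item[(II)] On the scalar branch used in Refs.~\cite{MR1,MR2}, every heavy quark has $|q|>\sqrt7/12$, at every fixed point of the heavy-quark Yukawa couplings. When all PQ charges have the same sign, $E/N$ has a universal positive lower bound.
\item[(III)] Irrelevance of the Yukawa couplings is equivalent to a sum rule on the hypercharges. For the preferred multiplets it forces a common $|q|$. At most $16\,651$ of the $5\,753\,012$ models remain, and $\NDW=1$ requires $|q|=1/3$ or $2/3$.
\item[(IV)] Both values are realised by predictive trajectories with $\NDW=1$. The model with $q=2/3$ works for the central SM parameters, and that with $q=-1/3$ for a top mass $0.7$~GeV lower.
\end{enumerate}
For a single multiplet at its interacting fixed point, the inequality in (II) is implicit in the conditions with which Ref.~\cite{MR2} discards $(\mathbf3,\mathbf2,1/6)$. Our derivations use exact integration of the gauge and top Yukawa flows, together with comparison arguments. No numerical integration is involved.

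Section~\ref{sec:models} defines the models. Section~\ref{sec:fp} determines the fixed points and the flow towards them, and Sec.~\ref{sec:pred} derives (I)--(IV). The inputs and the estimates below the Planck scale are collected in two appendices.

\section{QCD axion models}\label{sec:models}

We add to the SM a complex singlet $\phi$ and any number of vector-like coloured multiplets $Q_i$. Each has hypercharge $q_i$, total dimension $d_i\ge3$, and quadratic Casimirs $\mathcal C_{2,i}$ and $\mathcal C_{3,i}$ under $SU(2)_L$ and $SU(3)_c$. The marginal interactions are
\begin{align}
-\mathcal L={}&\Big(y_t\,\bar q_L\widetilde Ht_R+\sum_iy_i\,\phi_i\,\bar Q_{iL}Q_{iR}+{\rm h.c.}\Big)\nonumber\\
&+\lambda(H^\dagger H)^2+\lambda_\phi|\phi|^4+\lambda_{H\phi}H^\dagger H|\phi|^2 ,
\end{align}
where $\phi_i=\phi$ or $\phi^*$, corresponding to a PQ sign $s_i=+1$ or $-1$. These terms conserve a vector-like number for each multiplet, so they generate no other Yukawa coupling. Decays can proceed through mass mixing or higher-dimensional operators, which do not enter the flow considered here.

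For $\langle\phi\rangle=v/\sqrt2$ the quark masses are $y_iv/\sqrt2$. The anomaly coefficients are
\begin{equation}
N=\sum_is_iN_i,\quad E=\sum_is_iE_i,\qquad N_i=\tfrac14d_i\mathcal C_{3,i},\quad E_i=2d_i\big(q_i^2+\tfrac13\mathcal C_{2,i}\big).
\end{equation}
Then $\NDW=|N|$, $f_a=v/|N|$, and~\cite{GdC}
\begin{equation}\label{eq:axion}
m_a=5.70~\mu{\rm eV}\,\frac{10^{12}~{\rm GeV}}{f_a},\qquad g_{a\gamma}=\frac{\alpha}{2\pi f_a}\Big(\frac EN-1.92\Big).
\end{equation}
We call a sector \emph{aligned} if all $s_i=+1$. Table~\ref{tab:reps} lists the preferred multiplets. They are singled out only in Secs.~\ref{sec:common} and~\ref{sec:examples}.

\begin{table}[t]\centering
\begin{tabular}{cllll}\toprule
$|q|$ & $(SU(3)_c,SU(2)_L)$ & $N_i$ & $E_i/N_i$ & count\\\midrule
$1/6$ & $(3,2),(6,2)$ & $2,10$ & $5/3,\ 2/3$ & 275\\
$1/3$ & $(3,1),(3,3),(6,1),(15,1)$ & $1,3,5,20$ & $2/3,\ 14/3,\ 4/15,\ 1/6$ & 16356\\
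$1/2$ & $(8,2)$ & $12$ & $4/3$ & 6\\
$2/3$ & $(3,1),(3,3),(6,1),(15,1)$ & $1,3,5,20$ & $8/3,\ 20/3,\ 16/15,\ 2/3$ & 16356\\
$5/6$ & $(3,2)$ & $2$ & $17/3$ & 120\\
$1$ & $(8,1)$ & $6$ & $8/3$ & 15\\
$7/6$ & $(3,2)$ & $2$ & $29/3$ & 120\\
$4/3$ & $(3,3)$ & $3$ & $44/3$ & 55\\\bottomrule
\end{tabular}
\caption{The fifteen preferred multiplets of Ref.~\cite{DMN}, grouped by $|q|$. The last column is explained in Sec.~\ref{sec:common}.}\label{tab:reps}
\end{table}

\section{Asymptotically safe gravity and the UV flow}\label{sec:fp}

\subsection{Gravitational contributions and boundary conditions}

Above $\MPl=2.435\times10^{18}$~GeV, gravity adds $-f_gg$, $-f_yy$ and $-f_\lambda\lambda$ to the $\beta$-functions of all gauge, Yukawa and quartic couplings. The three constants are fixed by matching to the SM. We define
\begin{equation}
\tau=\frac{\ln(\mu/\MPl)}{8\pi^2},\qquad x=g_Y^2,\quad x_{2,3}=g_{2,3}^2,\quad u=y_t^2,\quad w_i=y_i^2 ,
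\end{equation}
and set $F_X=16\pi^2f_X$ for $\tau>0$ and $F_X=0$ for $\tau<0$. A prime denotes $d/d\tau$, a subscript $0$ the value at $\MPl$, and a star the fixed-point value. The one-loop matter $\beta$-functions are standard~\cite{MV}, and reduce to those of Refs.~\cite{MR1,MR2} for one multiplet.

The heavy fields enter at a common scale $M$, corresponding to $\tau=-T<0$. At that scale the gauge, top and Higgs couplings equal their SM values, which we denote by a bar. We take for the barred couplings the one-loop SM solution that passes through the three-loop Planck-scale values (Appendix~\ref{app:inputs}),
\begin{equation}\label{eq:inputs}
\begin{gathered}
1/\bar x_0=4.54,\qquad1/\bar x_{2,0}=3.85,\qquad1/\bar x_{3,0}=4.07,\\
\bar u_0=0.1507+0.0040\,\delta_t,\qquad\bar\lambda_0=-0.0103-0.0066\,\delta_t ,
\end{gathered}
\end{equation}
with $\delta_t=m_t/{\rm GeV}-172.57$. Thus only the effect of the heavy quarks and the flow above $\MPl$ are truncated at one loop. We assume $\bar u_0\le0.16$, which covers $m_t\le174.8$~GeV.

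A trajectory is \emph{predictive} if it obeys these boundary conditions, has all $w_i>0$, and ends at a fixed point where all Yukawa and quartic directions are irrelevant. A vanishing $w_i$ would leave a massless coloured fermion. As in Refs.~\cite{MR1,MR2}, we take $u_*>0$ and $\lambda_{H\phi}^*=0$.

\subsection{Gauge sector}

The gauge couplings obey $x'=x(bx-F_g)$ and $x_a'=x_a(b_ax_a-F_g)$ for $a=2,3$, where
\begin{equation}
b=\frac{41}6+\frac43\sum_id_iq_i^2,\qquad b_2=-\frac{19}6+\frac49\sum_id_i\mathcal C_{2,i},\qquad b_3=-7+\frac23\sum_iN_i .
\end{equation}
Unless stated otherwise, we consider the fixed point $x_*>0$, $x_{2*}=x_{3*}=0$. The hypercharge direction is then irrelevant, so that $x=x_0$ for all $\tau\ge0$ and $F_g=bx_0$. In terms of $z=e^{-F_g\tau}$, the other couplings are
\begin{equation}\label{eq:gauge}
x_a=\frac{x_{a,0}\,z}{1+\kappa_a(1-z)},\qquad\kappa_a=-\frac{b_ax_{a,0}}{F_g}.
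\end{equation}
They reach zero if and only if
\begin{equation}\label{eq:order}
b_ax_{a,0}<bx_0 .
\end{equation}
Positive values of $b_2$ and $b_3$ are allowed as long as this holds.

\subsection{Yukawa sector}

\subsubsection{The top quark}

The top Yukawa coupling obeys
\begin{equation}\label{eq:u}
u'=u\Big(\frac92u-\frac{17}{12}x-\frac94x_2-8x_3-F_y\Big).
\end{equation}
Its interacting fixed point is irrelevant, and we parametrise it by
\begin{equation}\label{eq:r}
r=\frac{u_*}{x_0},\qquad F_y=x_0\Big(\frac92r-\frac{17}{12}\Big).
\end{equation}
Equation~\eqref{eq:u} is linear in $1/u$, as is familiar from the SM~\cite{Hill}. Its solution that stays bounded in the UV satisfies
\begin{equation}\label{eq:exact}
\frac1{u_0}=\frac9{2F_g}\int_0^1dz\,z^{p-1}W(z),\qquad p=\frac{9r}{2b},
\end{equation}
where
\begin{align}
W&=\exp\Big[-\int_0^\tau\Big(\frac94x_2+8x_3\Big)d\tau\Big]\nonumber\\
&=[1+\kappa_2(1-z)]^{9/(4b_2)}\,[1+\kappa_3(1-z)]^{8/b_3}.\label{eq:W}
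\end{align}
The integral in Eq.~\eqref{eq:exact} decreases from infinity to zero as $p$ grows. Each $u_0$ therefore determines exactly one $r$, and hence one $f_y$.

Equivalently, $u_*/u_0$ is the average of $W\le1$ with the probability density $pz^{p-1}$. In particular $u\ge u_*$ along the flow. For $b_2,b_3<0$, the function $W(z)$ is increasing and convex, so it lies below its chord. Writing $W_\infty=W(z=0)$ and using $\langle z\rangle=p/(1+p)$, we obtain
\begin{equation}\label{eq:chord}
\frac{u_0}{x_0}\,W_\infty\le r\le\frac{u_0}{x_0}\,\frac{W_\infty+p}{1+p}.
\end{equation}

The upper bound can be made independent of the sector. Heavy quarks increase the gauge couplings below $\MPl$, so $x_0\ge\bar x_0$ and, by Eq.~\eqref{eq:u}, $u_0\le\bar u_0$. At fixed $F_g$, replacing $b_a$ and $x_{a,0}$ by their SM values lowers $x_a(\tau)$ and so raises $W$. Since $\bar u_0/\bar x_0<0.727$, every sector obeys
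\begin{equation}\label{eq:universal}
r<0.727\,\frac{\overline W+p}{1+p},\qquad\overline W=\Big(1+\frac{0.822}{F_g}\Big)^{-27/38}\Big(1+\frac{1.719}{F_g}\Big)^{-8/7}.
\end{equation}

\subsubsection{The heavy quarks}

The heavy-quark couplings are linked through the anomalous dimension of $\phi$,
\begin{equation}\label{eq:w}
w_i'=w_i\,(w_i+S-G_i-F_y),\qquad S=\sum_jd_jw_j ,
\end{equation}
where $G_i=6(q_i^2x+\mathcal C_{2,i}x_2+\mathcal C_{3,i}x_3)$. The signs $s_i$ do not appear. At the fixed point we define
\begin{equation}\label{eq:A}
A_i=G_{i*}+F_y=\frac{x_0}6\Big(k_i^2+27r-\frac{17}2\Big),\qquad k_i=6|q_i| .
\end{equation}
If $A_i<0$, then $w_i'/w_i$ eventually exceeds a positive constant, and a non-zero $w_i$ cannot converge. Hence every fixed point that is reached with massive quarks, whether Gaussian, interacting or mixed, has
\begin{equation}\label{eq:Apos}
A_i\ge0\quad\text{for all }i .
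\end{equation}

Predictivity demands more. If $w_{i*}=0$ is irrelevant, then $w_i$ vanishes at all scales. A predictive trajectory therefore has $w_{i*}>0$ for all $i$, and Eq.~\eqref{eq:w} gives the unique solution
\begin{equation}\label{eq:wstar}
w_{i*}=A_i-\frac{\sum_jd_jA_j}{1+D},\qquad D=\sum_jd_j .
\end{equation}
The smallest of these is positive if and only if $\sum_jd_j(A_j-A_{\min})<A_{\min}$. With Eq.~\eqref{eq:A}, this is the sum rule
\begin{equation}\label{eq:sumrule}
\sum_jd_j\big(k_j^2-k_{\min}^2\big)<k_{\min}^2+27r-\frac{17}2 .
\end{equation}
Conversely, Eq.~\eqref{eq:sumrule} makes all these directions irrelevant. The stability matrix is $(w_{i*}/d_i)(d_i\delta_{ij}+d_id_j)$, the product of a positive diagonal matrix and a positive-definite one, so its eigenvalues are positive.

The origin of the rule is simple. Quarks with larger charges develop larger Yukawa couplings, which increase $S$ and drive the couplings of the other quarks to zero.

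\subsection{The Higgs quartic}\label{sec:higgs}

For a vanishing portal,
\begin{equation}\label{eq:lam}
2\lambda'=24\lambda^2+(B-F_\lambda)\lambda+C ,
\end{equation}
with
\begin{equation}
B=12u-3x-9x_2,\qquad C=P-6u^2,\qquad P=\tfrac38\big(x^2+2xx_2+3x_2^2\big).
\end{equation}
The irrelevant fixed point is the larger root. References~\cite{MR1,MR2} select the case in which it is negative, which we call the \emph{negative branch}. Both roots are then negative, so $C_*>0$, or~\cite{MR1}
\begin{equation}\label{eq:quarter}
r<\tfrac14 .
\end{equation}

\subsubsection{A sufficient condition for matching}

Equation~\eqref{eq:quarter} does not guarantee that the measured Higgs mass is reproduced, since $x_2$ and $u$ still run above $\MPl$. Suppose that it holds, and let
\begin{equation}
\ell=\sqrt{C_*/24}=\frac{x_0}8\sqrt{1-16r^2}.
\end{equation}
For each $L\in(0,\ell)$, the choice
\begin{equation}\label{eq:Flam}
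F_\lambda=B_*-24L-C_*/L
\end{equation}
makes $\lambda_*=-L$ the irrelevant root. The deviation $\eta=\lambda+L$ satisfies
\begin{equation}\label{eq:eta}
2\eta'=24\eta^2+\big(C_*/L-24L+B-B_*\big)\eta+x_2Z_L ,
\end{equation}
where, in terms of $\psi=(u-u_*)/x_2\ge0$,
\begin{equation}\label{eq:Z}
Z_L=\tfrac34x_0-12u_*\psi+L(9-12\psi)+\big(\tfrac98-6\psi^2\big)x_2 .
\end{equation}
We claim that a matching value of $f_\lambda$ exists if, for some $L_1<\ell$,
\begin{equation}\label{eq:criterion}
-L_1<\lambda_0<0\qquad\text{and}\qquad Z_{L_1}\ge0\ \text{ for all }\tau\ge0 .
\end{equation}

To prove this, start the flow at $\lambda_0$ and vary $L\in(0,L_1]$. The coefficient $C_*/L-24L$ is positive, while $B-B_*$ and $x_2Z_L$ tend to zero. For any small $\epsilon$, the flow at late times thus points outwards at $\eta=\pm\epsilon$. Each solution either converges to $\eta=0$, escapes upwards, or escapes downwards. The last two outcomes are open conditions on $L$.

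At $L=L_1$ we have $\eta(0)>0$. Since $Z_{L_1}\ge0$, $\eta$ stays positive, and at late times $2\eta'\ge24\eta^2$. This solution escapes upwards. For small $L$, Eq.~\eqref{eq:Flam} gives $F_\lambda\to-\infty$, so $\lambda'<0$ at $\lambda=\lambda_0/2$ for all $\tau$. This solution remains below $\lambda_0/2<-L$ and escapes downwards. An interval is not the union of two disjoint non-empty open sets, so some intermediate $L$ gives convergence.

\subsubsection{Bounds on $\psi$}

Since $Z_L$ decreases with $\psi$, applying Eq.~\eqref{eq:criterion} requires upper bounds on $\psi$. From Eq.~\eqref{eq:u}, $\psi'=-h(\psi,x_2)$, with
\begin{equation}\label{eq:h}
h(\psi,x_2)=(u_*+\psi x_2)\Big(\frac94+\frac{8x_3}{x_2}-\frac92\psi\Big)-\psi\,(F_g-b_2x_2).
\end{equation}
Equation~\eqref{eq:gauge} gives
\begin{equation}
\frac{x_2}{x_3}=\frac{(1+\kappa_3)\,x_{2,0}-(\kappa_3-\kappa_2)\,x_2}{(1+\kappa_2)\,x_{3,0}},
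\end{equation}
so $h$ is convex in $x_2$ when $\kappa_3>\kappa_2$, as in both examples below. The bounded solution $u$ is analytic in $z$ at $z=0$. Hence $\psi$ has a UV limit $\psi_\infty$, the root of $h(\psi,0)=0$, and $h(\gamma,0)<0$ is equivalent to $\gamma>\psi_\infty$. For any such $\gamma$:
\begin{enumerate}
\item[(a)] If $h(\gamma,\xi)<0$, then $\psi\le\gamma$ wherever $x_2\le\xi$. By convexity, $\psi$ can cross $\gamma$ only upwards in this range. A solution above $\gamma$ could then never reach $\psi_\infty$.
\item[(b)] If $\psi_0\le\gamma$, then $\psi\le\gamma$ for all $\tau\ge0$. By convexity, $h(\gamma,x_2)$ changes sign at most once. At early times, while it is positive, $\psi$ cannot cross $\gamma$ upwards. Later times are covered by (a).
\end{enumerate}

\subsection{The PQ self-coupling and the portal}\label{sec:pq}

The remaining quartics obey
\begin{align}
2\lambda_\phi'&=20\lambda_\phi^2+(4S-F_\lambda)\lambda_\phi-2\sum_id_iw_i^2+2\lambda_{H\phi}^2,\\
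2\lambda_{H\phi}'&=\lambda_{H\phi}\big(12\lambda+8\lambda_\phi+4\lambda_{H\phi}+\tfrac12B+2S-F_\lambda\big).\label{eq:portal}
\end{align}
At zero portal the two roots for $\lambda_\phi$ have opposite signs, and the positive one is irrelevant. On the negative branch, Eq.~\eqref{eq:Flam} gives $F_\lambda<B_*=3x_0(4r-1)<0$. The bracket in Eq.~\eqref{eq:portal} then equals
\begin{equation}
\frac{C_*}{2L}+8\lambda_{\phi*}+2S_*-\frac{F_\lambda}2>0 ,
\end{equation}
so the portal is irrelevant for every sector.

The trajectory can be continued down to $M$. Towards the infrared, $\ln w_i$ grows at a bounded rate by Eq.~\eqref{eq:w}. The coupling $\lambda_\phi$ cannot reach zero, where $\lambda_\phi'<0$, and the term $20\lambda_\phi^2$ keeps it finite. Equations~\eqref{eq:order}, \eqref{eq:sumrule}, \eqref{eq:quarter} and~\eqref{eq:criterion} are therefore sufficient for a predictive trajectory with $\lambda_\phi>0$.

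\section{Predictions for general heavy-quark sectors}\label{sec:pred}

\subsection{Neutral heavy quarks}

Let all $q_i=0$, with arbitrary colour and weak representations, multiplicities and $M$. Then $b=41/6$, $F_g=1.505$, $p=27r/41$ and $\overline W<0.308$.

By Eq.~\eqref{eq:r}, $f_y\ge0$ would require $r\ge17/54$. At $r=17/54$, where $p=17/82$, the right-hand side of Eq.~\eqref{eq:universal} is less than
\begin{equation}
0.727\times\frac{0.308+17/82}{99/82}<0.311<\frac{17}{54}.
\end{equation}
Larger values of $r$ violate Eq.~\eqref{eq:universal} as well, because $(\overline W+p)/[p(1+p)]$ decreases with $p$. Hence $f_y<0$. Then $A_i=F_y<0$, which contradicts Eq.~\eqref{eq:Apos}.

This proves (I) without reference to the scalar couplings. The argument also covers the $SU(2)_a$ model of Ref.~\cite{MR1} at $q=0$, since its extra gauge coupling vanishes in the UV.

\subsection{Constraints from the Higgs sector}

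On the negative branch, Eqs.~\eqref{eq:A}, \eqref{eq:Apos} and~\eqref{eq:quarter} give $k_i^2>7/4$, or
\begin{equation}\label{eq:qmin}
|q_i|>\frac{\sqrt7}{12}\simeq0.22\qquad\text{for every }i .
\end{equation}
No measured coupling enters this bound. For hypercharges that are multiples of $1/6$ it becomes $|q_i|\ge1/3$, which we show in Sec.~\ref{sec:down} cannot be improved in general.

For a $(\mathbf3,\mathbf1,q)$ multiplet, the bound holds at every gauge fixed point. Indeed, $C_*>0$ implies $4u_*<x_*+\sqrt3\,x_{2*}$. Eliminating $F_y$ with Eq.~\eqref{eq:u}, the colour terms cancel, and
\begin{equation}
G_*+F_y<\Big(6q^2-\frac7{24}\Big)x_*-\frac98\big(2-\sqrt3\big)x_{2*},
\end{equation}
which is not positive for $q^2\le7/144$. The original KSVZ quark thus cannot belong to any sector on this branch.

We return to $x_{2*}=x_{3*}=0$ and consider aligned sectors. Equation~\eqref{eq:qmin} gives $E>7D/72$. If $N\le21$, only the colour representations $\mathbf3,\mathbf6,\mathbf8,\mathbf{10},\mathbf{15}$ can occur. They have $\mathcal C_3\le6$, so $N\le3D/2$ and $E/N>7/108$.

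If $N\ge22$, then $b_3>0$. The quantities $1/(bx)$ and $1/(b_3x_3)$ decrease at the same rate between $M$ and $\MPl$, so Eq.~\eqref{eq:order} also holds at $M$, where $\bar x/\bar x_3<0.9$. This gives $\frac23N-7<0.9\,(\frac{41}6+\frac23E)$, and hence $E/N>0.11$. Every aligned sector therefore satisfies
\begin{equation}
\frac EN>\frac7{108},
\end{equation}
which improves to $E/N>7/24$ for colour triplets. This completes (II).

\subsection{A common hypercharge}\label{sec:common}

On the negative branch, the sum rule~\eqref{eq:sumrule} implies
\begin{equation}
\sum_jd_j\big(q_j^2-q_{\min}^2\big)<q_{\min}^2-\frac7{144}.
\end{equation}
Since $d_j\ge3$, the values of $|q_j|$ in any predictive sector lie within a factor $2/\sqrt3\simeq1.15$ of each other.

For the multiplets of Table~\ref{tab:reps} they must coincide, for any $M$ and on any scalar branch. Equation~\eqref{eq:universal} gives $r<0.727$, so $27r-17/2<11.2$. A multiplet with $k_j>k_{\min}$ has $k_{\min}\le k_j-1$, and Eq.~\eqref{eq:sumrule} then requires
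\begin{equation}
d_j(2k_j-1)-(k_j-1)^2<11.2 .
\end{equation}
For $k_j=2,\dots,8$, the smallest dimensions in the table are $3,16,3,6,8,6,9$. The left-hand side is then at least $8,76,12,38,63,42,86$. Only $k_j=2$ passes, and only if the multiplets with this charge have total dimension three. The one remaining candidate is a single $(\mathbf3,\mathbf1,-1/3)$ together with doublets of hypercharge $1/6$, for which Eq.~\eqref{eq:sumrule} requires $r>11/18$.

To exclude it, let $\sigma\ge2/9$ be the contribution of the doublets to $b$. Then $b=131/18+\sigma$ and $b_2=9\sigma-19/6$. The heavy quarks add more to $b_2$ than to $b$, so $x_{2,0}>x_0$. Equation~\eqref{eq:order} gives $b_2<b$, and hence $b<8.59$. From $11/18<r<u_0/x_0$ we get $x_0<0.2619$, so that $F_g<2.25$, $\overline W<0.42$ and $p<0.45$. Equation~\eqref{eq:universal} now yields $r<0.44$, a contradiction.

A predictive sector of preferred multiplets is thus drawn from a single row of Table~\ref{tab:reps}, and by Eq.~\eqref{eq:wstar} its Yukawa couplings share one fixed-point value. In five of the rows, neither multiplicities nor PQ signs can change $E/N$. In every row except $|q|=1/3$ and $2/3$, the $N_i$ have a common divisor, so $\NDW=1$ is impossible.

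We can now bound the number of survivors in the catalogue of Ref.~\cite{PH}. Its models have $\NDW\le28$, and its Landau-pole criterion does not depend on the signs $s_i$, so they satisfy $\sum_iN_i\le28$. The number of signed combinations within one row that obey this limit is the coefficient of $t^{28}$ in
\begin{equation}
\frac1{1-t}\prod_{i\,\in\,\rm row}\frac1{(1-t^{N_i})^2},
\end{equation}
and is shown in the last column of the table. In each of the two large rows, the combinations without a $\mathbf{15}$ and with $0,\dots,5$ sextets number $5115$, $5220$, $3486$, $1680$, $525$ and $72$, and those with a $\mathbf{15}$ number $258$. The total over all rows is $33\,303$. Models related by reversing all signs are identified in the catalogue, so at most $16\,651$ remain. This is less than $0.3\%$, and completes (III).

\subsection{Predictive models with $\NDW=1$}\label{sec:examples}

We now show that both remaining hypercharges occur. We take $T=0.24$, corresponding to $M=1.4\times10^{10}$~GeV. Table~\ref{tab:ex} gives the couplings at $\MPl$. Both models have $b_2,b_3<0$, so Eq.~\eqref{eq:order} holds.

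\begin{table}[t]\centering
\begin{tabular}{lll}\toprule
 & $5\times(\mathbf3,\mathbf1,2/3)$ & $1\times(\mathbf3,\mathbf1,-1/3)$\\\midrule
$m_t$ [GeV] & $172.57$ & $171.9$\\
$\bar u_0,\ \bar\lambda_0$ & $0.1507,\ -0.0103$ & $0.1480,\ -0.0059$\\
$b,\ b_3$ & $283/18,\ -11/3$ & $131/18,\ -19/3$\\
$x_0,\ 1/x_{3,0}$ & $0.41551,\ 3.27$ & $0.22556,\ 3.91$\\
$F_g$ & $6.5328$ & $1.6416$\\
$\kappa_2,\ \kappa_3$ & $0.12591,\ 0.17164$ & $0.50104,\ 0.98670$\\
$W_\infty$ & $0.65059$ & $0.31483$\\
$u_0$ & $(0.1351,\ 0.1369)$ & $(0.1456,\ 0.1460)$\\
$\lambda_0$ & $[-0.0103,\ -0.0014)$ & $[-0.0059,\ -0.0050)$\\\bottomrule
\end{tabular}
\caption{Planck-scale data for $T=0.24$. The intervals for $u_0$ and $\lambda_0$ are derived in Appendix~\ref{app:below}.}\label{tab:ex}
\end{table}

\subsubsection{Five up-type quarks}

A single $(\mathbf3,\mathbf1,2/3)$ could not be matched to the SM in Ref.~\cite{MR2}. Consider instead five copies with signs $(+,+,+,-,-)$. Cancelling anomalies in this way is a known route to $\NDW=1$~\cite{DMN,PH}. The anomalies are those of one quark,
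\begin{equation}
\NDW=1,\qquad E/N=8/3 ,
\end{equation}
while all five quarks contribute to the running.

From $r<u_0/x_0<0.3295$ we have $p<0.0944$, and Eq.~\eqref{eq:chord} gives
\begin{equation}
0.211<r<0.225,\qquad u_*<0.0935,\qquad\ell>0.0226 .
\end{equation}
Equations~\eqref{eq:sumrule} and~\eqref{eq:quarter} are satisfied. Moreover,
\begin{equation}
\psi_0\le\frac{u_0(1-W_\infty)}{x_{2,0}}<0.185,\qquad\psi_\infty<\frac{u_*}{F_g}\Big(\frac94+\frac{8x_{3,0}}{x_{2,0}}\Big)<0.17 .
\end{equation}
By (b), $\psi\le0.185$ throughout, and Eq.~\eqref{eq:Z} gives $Z_L>0.311-0.208>0$. The criterion~\eqref{eq:criterion} holds with $L_1=0.022$. A predictive trajectory therefore exists, with $f_g=0.041$, $-0.0013<f_y<-0.0010$ and $f_\lambda<0$.

The five Yukawa couplings are equal and obey $w'=w(16w-G-F_y)$, with $0.057<w_*<0.059$. Along the whole trajectory, $16w_*\le G+F_y<4.46$. Towards the infrared, $w$ moves towards $(G+F_y)/16$, so $0.057<w<0.28$ at the matching scale. Identifying $M$ with the quark mass $\sqrt{w/2}\,f_a$, we find
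\begin{equation}
3.8\times10^{10}~{\rm GeV}\lesssim f_a\lesssim8.5\times10^{10}~{\rm GeV},\qquad67~\mu{\rm eV}\lesssim m_a\lesssim150~\mu{\rm eV},
\end{equation}
and $g_{a\gamma}\simeq1.5\times10^{-16}~{\rm GeV}^{-1}\,(m_a/\mu{\rm eV})$. This interval encloses the axion mass of the one trajectory with $T=0.24$. It lies within the range $40$--$180~\mu$eV obtained in Ref.~\cite{Buschmann} for post-inflationary axion dark matter with $\NDW=1$. If the $Q_{iL}$ are PQ-neutral, a small generic mass mixing with the three SM fields $u_R$ lets the heavy quarks decay without changing the flow.

\subsubsection{One down-type quark}\label{sec:down}

A single $(\mathbf3,\mathbf1,-1/3)$ has $\NDW=1$ and $E/N=2/3$. Here we need $r$ more precisely. Expanding Eq.~\eqref{eq:W} as $W=W_\infty\sum_nc_nz^n$ gives positive coefficients,
\begin{equation}
c_0=1,\quad c_1=0.8645,\quad c_2=0.5691,\quad c_3=0.3370,\quad\sum_{n\ge4}c_n=0.4057 ,
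\end{equation}
where the last value follows from $W(1)=1$. Equation~\eqref{eq:exact} becomes
\begin{equation}
\sum_n\frac{c_n}{n+p}=\frac{2F_g}{9W_\infty u_0}\in(7.936,\ 7.959).
\end{equation}
At $p=0.146$, the first four terms already exceed $7.97$. At $p=0.1492$, bounding the remainder by $0.406/(4+p)$ gives a sum below $7.93$. Therefore
\begin{equation}
0.2361<r<0.2413,\qquad0.0532<u_*<0.05443,\qquad\ell>0.00737 .
\end{equation}
Equation~\eqref{eq:quarter} holds, and so does Eq.~\eqref{eq:sumrule}, which reads $r>1/6$.

We choose $L_1=0.0073$, for which
\begin{equation}\label{eq:Zdown}
Z_{L_1}\ge0.2348-0.741\,\psi+\big(\tfrac98-6\psi^2\big)x_2 .
\end{equation}
With $x_2/x_3=1.3442-1.2651\,x_2$, Eq.~\eqref{eq:h} gives $h(0.316,0)<-0.14$ and $h(0.316,0.088)<-0.004$. By (a), $\psi\le0.316$ for $x_2\le0.088$. For $x_2\ge0.088$ we use (b) with $\psi_0<0.358$. The right-hand side of Eq.~\eqref{eq:Zdown} exceeds $0.0006$ in both ranges. The criterion~\eqref{eq:criterion} is met, which completes (IV).

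This solution lies far below the interval $q\ge1.325$ of Ref.~\cite{MR1}. There, $r<1/4$ is reached by making $x_0$ large. Here $f_g$ is small, so $g_2$ and $g_3$ decay slowly above $\MPl$ and reduce $u$ by a factor of about $2.7$. Our example uses a top mass $0.7$~GeV below the central value, so it need not conflict with a scan at other inputs. It shows that, at this order, a large hypercharge is not a general consequence of predictivity.

\subsection{Higher-order effects}

The statements above are proved for the one-loop system with the boundary values~\eqref{eq:inputs}. The following two checks are estimates only.

First, for one quark with $q=1.325$ and $M=10^8$~GeV, Eq.~\eqref{eq:exact} gives $r\simeq0.235$, $f_g\simeq0.036$ and $f_y\simeq-0.0009$. The two-loop ranges of Ref.~\cite{MR1} end at $f_g=0.037$ and $f_y=-0.0009$.

Second, the quantity most sensitive to higher orders is $C_*$, which results from a cancellation. The two-loop terms~\cite{MV} that are independent of the quartics shift it by
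\begin{equation}
\delta C_*=-\frac{x_0^3}{16\pi^2}\Big(\frac{379}{48}+\frac43\sum_id_iq_i^2+\frac{19}4r+\frac83r^2-30r^3\Big).
\end{equation}
For the five-quark model, $C_*>0.012$ and $\delta C_*\simeq-0.008$. This leaves $\ell\gtrsim0.013$, still above $|\lambda_0|$. For the down-type quark, $C_*>0.0013$ and $\delta C_*\simeq-0.0007$, which is comparable to the margin. Locating the largest top mass at which that solution exists requires a full two-loop calculation.

\section{Conclusions}

We have extended the asymptotic-safety constraints on hadronic axions from one heavy multiplet to arbitrary heavy-quark sectors. Neutral sectors are excluded by the gauge and Yukawa flows alone. On the negative branch each heavy quark needs $|q|>\sqrt7/12$, and predictivity confines all values of $|q|$ to a narrow range. For the preferred multiplets they must be equal, which removes all but $0.3\%$ of the known catalogue.

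The rules leave two hypercharges compatible with $\NDW=1$, and we have constructed a predictive trajectory for each. The model with five up-type quarks combines UV predictivity, unstable heavy quarks and the absence of stable domain walls. Its axion has $E/N=8/3$ and a mass in the range relevant for post-inflationary dark matter.

The selection rules are necessary conditions, and we have not determined every surviving sector that can be matched to the SM. Our results assume universal gravitational coefficients with sharp decoupling, a common threshold, and no marginal mixing between heavy and SM quarks. As in Refs.~\cite{MR1,MR2}, only the top Yukawa coupling of the SM is retained. This is a real limitation: for $r<1/3$ a universal $f_y$ makes the bottom Yukawa coupling irrelevant at zero (cf.\ Ref.~\cite{EH2}), so the down-type masses need ingredients beyond this truncation.

\appendix

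\section{Standard Model inputs}\label{app:inputs}

At $\mu=1.22\times10^{19}$~GeV, Ref.~\cite{Buttazzo} gives $\sqrt{5/3}\,g_Y=0.6154$, $g_2=0.5055$, $g_3=0.4873$ and
\begin{align}
y_t&=0.3825+0.0051\,\Delta_t-0.0021\,\Delta_s,\\
\lambda&=-0.0143-0.0066\,\Delta_t+0.0018\,\Delta_s+0.0029\,\Delta_h .
\end{align}
Here $\Delta_t=m_t/{\rm GeV}-173.34$, $\Delta_s=(\alpha_s-0.1184)/0.0007$ and $\Delta_h=m_h/{\rm GeV}-125.15$. We insert $\alpha_s=0.1180$ and $m_h=125.20$~GeV, and expand about $m_t=172.57$~GeV~\cite{PDG}. Running down to $\MPl$, over the short interval $\Delta\tau=-0.0204$, multiplies $u$ by $1.045$ and lowers $\lambda$ by $0.0002$. Rounding gives Eq.~\eqref{eq:inputs}.

\section{Running below the Planck scale}\label{app:below}

We derive the intervals in Table~\ref{tab:ex}. Let $s=\tau+T\in[0,0.24]$, with all integrals taken over this range.

\subsection{The reference trajectory}

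The gauge couplings are $1/\bar x=6.18-\frac{41}6s$, $1/\bar x_2=3.09+\frac{19}6s$ and $1/\bar x_3=2.39+7s$. The ratio $\rho=\bar u/\bar x_3$ lies in $(0.602,0.614)$ at $\MPl$ for both top masses, and obeys
\begin{equation}
(\ln\rho)'=\big(\tfrac92\rho-1\big)\bar x_3-\tfrac{17}{12}\bar x-\tfrac94\bar x_2 .
\end{equation}
The right-hand side is negative at $\rho=0.6$, and exceeds $-0.63$ for $\rho\ge0.6$. Integrating downwards gives $0.6<\rho<0.72$.

The function $\bar P$ decreases from $0.167$ to $0.137$, and $0.773<\bar x_2/\bar x_3<1.058$. It follows that
\begin{equation}
-1.64<\bar B<0.22,\qquad0.137-3.111\,\bar x_3^2<\bar C<0.037 .
\end{equation}
As long as $|\bar\lambda|\le0.02$, Eq.~\eqref{eq:lam} then gives $0.1042-3.111\,\bar x_3^2<2\bar\lambda'<0.08$. Since $\int\bar x_3^2=0.02467$, we obtain $-0.0096<\bar\lambda-\bar\lambda_0<0.0259$. Hence $|\bar\lambda|<0.02$ on the whole interval.

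\subsection{The effect of the heavy quarks}

Write $\Delta x=x-\bar x$ and $\Delta x_3=x_3-\bar x_3$, where $1/x=6.18-bs$ and $1/x_3=2.39-b_3s$. Both differences increase with $s$, and $x_2=\bar x_2$. With $\Delta g=\frac{17}{12}\Delta x+8\Delta x_3$ and $J=\int\Delta g$, elementary integration gives
\begin{center}
\begin{tabular}{lcccc}\toprule
 & $\int\Delta x$ & $\int\Delta x_3$ & $\int(x^2-\bar x^2)$ & $J$\\\midrule
five up-type & $0.014853$ & $0.009449$ & $0.007582$ & $0.09664$\\
one down-type & $0.000511$ & $0.001673$ & $0.000206$ & $0.01411$\\\bottomrule
\end{tabular}
\end{center}
We also need $I_1=\int s\,\bar x_3=0.00832$ and $I_2=\int s\,\bar x_3^2=0.00244$.

The function $j=\ln(\bar u/u)\ge0$ satisfies $j'=\Delta g+\frac92(\bar u-u)$, so
\begin{equation}
\Delta g\le j'\le\Delta g+3.24\,\bar x_3\,j .
\end{equation}
Let $K=\sup j/s$. Because $\Delta g$ and $s\bar x_3$ are increasing, $KT\le J+3.24KI_1$, which gives $KT\le J/0.887$. The intervals for $u_0$ follow from
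\begin{equation}
\bar u_0\,e^{-J/0.887}\le u_0\le\bar u_0\,e^{-J}.
\end{equation}

Finally, $\varepsilon=\lambda-\bar\lambda$ vanishes at $s=0$ and obeys $2\varepsilon'=[24(\lambda+\bar\lambda)+B]\,\varepsilon+\Sigma$, where
\begin{equation}
\Sigma=(\bar u-u)\big[6(\bar u+u)-12\bar\lambda\big]+\Delta x\big[\tfrac38(x+\bar x)+\tfrac34x_2-3\bar\lambda\big]\ge0 .
\end{equation}
Thus $\varepsilon\ge0$. Using $\int(\bar u-u)\le0.72KI_1$ and $\int(\bar u^2-u^2)\le2(0.72)^2KI_2$, we find
\begin{equation}
\int\Sigma\le0.0781\,J+\tfrac38\int(x^2-\bar x^2)+0.303\int\Delta x ,
\end{equation}
which is below $0.0149$ and $0.0014$ in the two models. While $\varepsilon\le0.01$, the coefficient of $\varepsilon$ is at most $1.42$, so
\begin{equation}
\varepsilon\le\tfrac12\,e^{0.71T}\int\Sigma .
\end{equation}
This is below $0.0089$ and $0.0009$, respectively. The value $0.01$ is therefore never reached, and the intervals for $\lambda_0$ follow.

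\begin{thebibliography}{99}
\bibitem{PQ} R.~D.~Peccei and H.~R.~Quinn, Phys.\ Rev.\ Lett.\ 38 (1977) 1440.
\bibitem{KSVZ} J.~E.~Kim, Phys.\ Rev.\ Lett.\ 43 (1979) 103; M.~A.~Shifman, A.~I.~Vainshtein and V.~I.~Zakharov, Nucl.\ Phys.\ B 166 (1980) 493.
\bibitem{DMN} L.~Di~Luzio, F.~Mescia and E.~Nardi, Phys.\ Rev.\ Lett.\ 118 (2017) 031801; Phys.\ Rev.\ D 96 (2017) 075003.
\bibitem{PH} V.~Plakkot and S.~Hoof, ``Anomaly ratio distributions of hadronic axion models with multiple heavy quarks,'' arXiv:2107.12378.
\bibitem{AS} S.~Weinberg, in \emph{General Relativity: An Einstein Centenary Survey} (1979) 790; M.~Reuter, Phys.\ Rev.\ D 57 (1998) 971.
\bibitem{SW} M.~Shaposhnikov and C.~Wetterich, Phys.\ Lett.\ B 683 (2010) 196.
\bibitem{EH1} A.~Eichhorn and A.~Held, Phys.\ Lett.\ B 777 (2018) 217.
\bibitem{EV} U.~Harst and M.~Reuter, JHEP 05 (2011) 119; A.~Eichhorn and F.~Versteegen, JHEP 01 (2018) 030.
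\bibitem{EH2} A.~Eichhorn and A.~Held, Phys.\ Rev.\ Lett.\ 121 (2018) 151302.
\bibitem{KPS} K.~Kowalska, S.~Pramanick and E.~M.~Sessolo, ``Naturally small Yukawa couplings from trans-Planckian asymptotic safety,'' arXiv:2204.00866.
\bibitem{Kw} J.~H.~Kwapisz, ``Asymptotic safety, the Higgs mass and beyond the Standard Model physics,'' arXiv:1907.12521.
\bibitem{Hiller} G.~Hiller, T.~H\"ohne, D.~F.~Litim and T.~Steudtner, ``Portals into Higgs vacuum stability,'' arXiv:2207.07737.
\bibitem{MR1} K.~M\"u\"ursepp and D.~Rizzo, ``Predictive hadronic axion models from asymptotically safe quantum gravity,'' arXiv:2611.40975.
\bibitem{MR2} K.~M\"u\"ursepp and D.~Rizzo, ``Preferred axion window in asymptotically safe quantum gravity,'' arXiv:2612.31072.
\bibitem{GdC} G.~Grilli di Cortona, E.~Hardy, J.~Pardo Vega and G.~Villadoro, JHEP 01 (2016) 034.
\bibitem{MV} M.~E.~Machacek and M.~T.~Vaughn, Nucl.\ Phys.\ B 222 (1983) 83; B 236 (1984) 221; B 249 (1985) 70; M.~Luo and Y.~Xiao, Phys.\ Rev.\ Lett.\ 90 (2003) 011601.
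\bibitem{Hill} B.~Pendleton and G.~G.~Ross, Phys.\ Lett.\ B 98 (1981) 291; C.~T.~Hill, Phys.\ Rev.\ D 24 (1981) 691.
\bibitem{Buschmann} M.~Buschmann et al., Nature Commun.\ 13 (2022) 1049.
\bibitem{Buttazzo} D.~Buttazzo et al., JHEP 12 (2013) 089, arXiv:1307.3536, Sec.~4.1.
\bibitem{PDG} S.~Navas et al.\ (Particle Data Group), Phys.\ Rev.\ D 110 (2024) 030001.
\end{thebibliography}

\end{document}
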